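\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\operatorname{P}}
\newcommand{\PN}{\Pow(\N)}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{[\N]^{<\infty}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

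\title[The $k$-Rothberger game]{The $k$-Rothberger game:\\ counterexamples via concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in ZFC, a $k$-Rothberger space on which the first player has a winning strategy in the $k$-Rothberger game. Thus, the theorems of Hurewicz and Pawlikowski have no counterpart for the compact-open game. This solves a problem of Aurichi and Dias. The space even has Alster's property. Under a hypothesis weaker than $\covM=\fd$, there is a counterexample in the Cantor set, and its complement is a Prohorov space that is not consonant. The same method provides, in ZFC, a weakly Rothberger space on which the first player wins the weak Menger game. This solves a problem of Babinkostova, Pansera, and Scheepers.
\end{abstract}

\maketitle

\section{Introduction}

A family of subsets of a topological space $X$ is a \emph{$k$-cover} if each compact subset of $X$ is contained in one of its members. The space $X$ is \emph{$k$-Rothberger} if, whenever $\cU_1,\cU_2,\dots$ are open $k$-covers, it can be covered by sets $U_1\in\cU_1$, $U_2\in\cU_2$, \dots.\footnote{This is the principle $\mathsf{S}_1(\mathcal{K},\mathcal{O})$. Some authors use the same name for $\mathsf{S}_1(\mathcal{K},\mathcal{K})$, which is not considered here.} Allowing arbitrary open covers, we obtain \emph{Rothberger's property}. Allowing, in addition, finitely many sets from each cover, we obtain \emph{Menger's property}. Rothberger spaces and $\sigma$-compact spaces are $k$-Rothberger, and $k$-Rothberger spaces are Menger.

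Each of these properties comes with a game. In the $n$-th inning of the \emph{$k$-Rothberger game}, Alice presents an open $k$-cover and Bob chooses one of its members. Bob wins if the chosen sets cover the space, and Alice wins otherwise. The Rothberger and Menger games are defined analogously. If Alice has no winning strategy in one of these games, then the space has the corresponding property. Two basic theorems of the subject provide the converse implication: that of Hurewicz~\cite{Hur} for Menger's property, and that of Pawlikowski~\cite{Paw} for Rothberger's. The intermediate game arises in several contexts.

\begin{exam}
The $k$-Rothberger game is dual to the compact-open game, which Telg\'arsky used to study products of paracompact spaces~\cite{Tel,AD}. In hyperspace theory, it characterizes the consonant subsets of the Cantor space~\cite{Jor}. Consonance, in turn, implies the validity of Prohorov's theorem on compact sets of measures~\cite{Bou}.
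\end{exam}

Aurichi and Dias~\cite{AD} asked whether a space is $k$-Rothberger if and only if Alice has no winning strategy in the $k$-Rothberger game. By Pawlikowski's theorem, the answer is positive for spaces whose compact subsets are finite. It is also positive for analytic sets of real numbers, since analytic Menger sets are $\sigma$-compact~\cite{Hur}. Some \emph{local} selection principles are known to differ from their game versions~\cite{coc3}, but we know of no earlier counterexample for the present problem, even a consistent one.

We solve this problem in the negative. Our point of departure is the method by which Szewczak and Tsaban produced Menger sets with a non-Menger product~\cite[Theorem~2.7]{ST}. They distribute a dominating set among the points of a $\kappa$-unbounded set. The result is concentrated, and thus easy to cover, but the dominating set can still be recovered from it. We distribute, instead, a cofinal family of \emph{compact sets}. Concentration lets us cover the resulting space in a few consecutive infinite rounds. This suffices when all covers are given in advance. In the game there is only one such round, and Alice defeats it by a Baire category argument. Covering in consecutive rounds is the classic way to treat concentrated sets; it was studied, in terms of long games, by Daniels and Gruenhage~\cite{DG}.

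We first carry out this plan in the real line, using \emph{mutually unbounded sets}. These exist, for example, if $\covM=\fd$ (Corollary~\ref{cor:real}). We then replace sequences of natural numbers by sequences of countable ordinals, and obtain a counterexample in ZFC (Theorem~\ref{thm:zfc}). This counterexample has Alster's property, which is much stronger than being $k$-Rothberger.

Section~\ref{sec:weak} deals with the \emph{weak} Menger and Rothberger properties of Daniels~\cite{Dan}, where the chosen sets are only required to have a dense union. Babinkostova, Pansera, and Scheepers~\cite{BPS} established the game characterization of the former property for Lindel\"of spaces, and of the latter for Menger spaces. They asked whether Alice can have a winning strategy in the weak Menger game on a weakly Menger space. The problem is recorded as unsolved in a recent paper of Mezabarba and Monteiro~\cite{MM}. We show, in ZFC, that she can, even on a weakly Rothberger space (Theorem~\ref{thm:weak}). Hence, both characterizations fail for general spaces.

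We conclude with some comments and remaining problems. All spaces below are Tychonoff.

\section{$k$-Rothberger real sets}

Alice's strategies will come from the following observation, a variation on the Banach--Mazur game.

\begin{lem}\label{lem:alice}
Let $\pi\colon Y\to B$ be a continuous function onto a nonempty, compact, zero-dimensional space. Assume that the set $\pi[K]$ is meager in $B$ for each compact set $K\sub Y$. Then Alice has a winning strategy in the $k$-Rothberger game on the space $Y$.
\end{lem}
\begin{proof}
By Baire's theorem, compact meager subsets of $B$ are nowhere dense. Let $C_1:=B$. In the $n$-th inning, Alice holds a nonempty clopen set $C_n\sub B$, and plays the family
\[
\set{\pi^{-1}[B\sm C]}{C\text{ is a nonempty clopen subset of }C_n}.
\]
This is an open $k$-cover of the space $Y$. Bob chooses a set $\pi^{-1}[B\sm C]$, and Alice puts $C_{n+1}:=C$. By compactness, there is a point $x\in\bigcap_nC_n$. Its fiber $\pi^{-1}(x)$ is nonempty, and is disjoint from all sets chosen by Bob.
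\end{proof}

We use the notation of Szewczak and Tsaban~\cite{ST}. The power set $\PN$ carries the topology of the Cantor space, and is a topological group under the symmetric difference operation $\oplus$. A \emph{real set} is a space homeomorphic to a subset of the real line. In particular, all subspaces of $\PN\times\PN$ are real sets. The families of finite and of infinite subsets of $\N$ are denoted $\Fin$ and $\roth$, respectively. For a set $x\in\roth$, let $x(n)$ be its $n$-th smallest element. We write $x\le y$ if $x(n)\le y(n)$ for all $n$, and $x\le^* y$ if this holds with finitely many exceptions.

For each function $g\in\roth$, the set $\set{x\in\roth}{x\le g}$ is compact and nowhere dense in $\PN$, and the set $\set{x\in\roth}{x\le^* g}$ is meager. Each compact subset of $\roth$ is contained in a set of the former kind. The \emph{dominating number} $\fd$ is the cofinality of the order $(\roth,\le)$. Thus, there is a \emph{cofinal} family of $\fd$ compact subsets of $\roth$: every compact subset of $\roth$ is contained in one of them. Let $\covM$ be the least number of meager sets needed to cover the space $\PN$ or, equivalently, the space $\N^\N$. We have $\aleph_1\le\covM\le\fd$~\cite{Bla}.

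The next lemma is proved by the usual argument showing that real sets of cardinality smaller than $\covM$ are Rothberger~\cite{FM}.

\begin{lem}\label{lem:few}
Let $\cU_1,\cU_2,\dots$ be open $k$-covers of a real set $Y$. Every union of fewer than $\covM$ compact subsets of $Y$ can be covered by sets $U_1\in\cU_1$, $U_2\in\cU_2$, \dots.
\end{lem}
\begin{proof}
Between a compact set and an open superset there is a finite union of members of a fixed countable base. Thus, each family $\cU_n$ contains a countable $k$-cover $\set{U^n_m}{m\in\N}$. For each compact set $K\sub Y$, the set
\[
\set{f\in\N^\N}{K\not\sub U^n_{f(n)}\text{ for all }n}
\]
is closed and nowhere dense. Take a function $f$ that avoids these sets for all of the given compact sets $K$, and choose the sets $U^n_{f(n)}$.
\end{proof}

Let $\kappa$ be an uncountable cardinal number. A set $X\sub\roth$ with $|X|\ge\kappa$ is \emph{$\kappa$-unbounded} if, for each function $g\in\roth$, fewer than $\kappa$ elements $x\in X$ satisfy $x\le^*g$~\cite[Definition~2.1 and Remark~2.2]{ST}. Such a set is concentrated on the countable set $\Fin$, in the sense that every open set containing $\Fin$ omits fewer than $\kappa$ of its points~\cite[Lemma~2.3]{ST}. We need concentration on many disjoint countable sets at once.

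\begin{defn}
Let $\kappa$ be an uncountable cardinal number. A nonempty set $A\sub\PN$ is \emph{mutually $\kappa$-unbounded} if, for each element $a\in A$, the set $\set{a\oplus b}{b\in A\sm\{a\}}$ is a $\kappa$-unbounded subset of $\roth$.
\end{defn}

For a set $a\in\PN$, let $Q_a:=\set{a\oplus q}{q\in\Fin}$.

\begin{lem}\label{lem:conc}
Let $A$ be a mutually $\kappa$-unbounded set, and $Z:=\bigcup_{a\in A}Q_a$. Then:
\begin{enumerate}
\item The sets $Q_a$, for $a\in A$, are pairwise disjoint.
\item For each element $a\in A$ and each open set $V\supseteq Q_a$, we have $|Z\sm V|<\kappa$.
\item Every analytic subset of the set $Z$ is countable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For distinct elements $a,b\in A$, the set $a\oplus b$ is infinite.

(2) The compact set $a\oplus(\PN\sm V)$ is disjoint from $\Fin$, and is thus $\le$-bounded by a function $g\in\roth$. Assume that $b\in A$, $q\in\Fin$, and $b\oplus q\notin V$. Then $b\neq a$ and $a\oplus b\oplus q\le g$. At least $n$ of the first $n+|q|$ elements of the set $a\oplus b\oplus q$ belong to $a\oplus b$. Hence,
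\[
(a\oplus b)(n)\le g(n+|q|)\le g(2n)
\]
for all $n\ge|q|$. The last bound does not depend on $b$ or $q$. It follows that the set $Z\sm V$ meets fewer than $\kappa$ of the countable sets $Q_b$.

(3) Fix an element $a\in A$. If $Z$ has an uncountable analytic subset, then so does $Z\sm Q_a$. By the Perfect Set Theorem, the set $Z\sm Q_a$ contains a compact set of cardinality continuum. Since $\kappa\le|A|\le2^{\aleph_0}$, the complement of this compact set contradicts~(2).
\end{proof}

\begin{thm}\label{thm:master}
Assume that there is a mutually $\covM$-unbounded set of cardinality $\fd$. Then there is a $k$-Rothberger set $Y\sub\PN\times\PN$ on which Alice has a winning strategy in the $k$-Rothberger game.
\end{thm}
\begin{proof}
Let $A$ be a set as in the assumption, and $Z:=\bigcup_{a\in A}Q_a$. Use the set $A$ to index a cofinal family $\set{B_a}{a\in A}$ of compact subsets of $\roth$. Define
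\[
Y:=(\Fin\times\PN)\cup\bigcup_{a\in A}(B_a\times Q_a).
\]

\begin{claim}
The set $Y$ is $k$-Rothberger.
\end{claim}
\begin{proof}
Split a given sequence of open $k$-covers of $Y$ into three infinite subsequences. We view the members of these covers as traces of open subsets of $\PN\times\PN$.

Use the first subsequence to cover the compact sets $\{q\}\times\PN$, for $q\in\Fin$, each by a single set. By the Tube Lemma, there is an open set $O\supseteq\Fin$ such that all points of $Y\cap(O\times\PN)$ are covered. The set $\PN\sm O$ is a compact subset of $\roth$. Fix an element $a\in A$ with $\PN\sm O\sub B_a$.

Use the second subsequence to cover the compact sets $B_a\times\{z\}$, for $z\in Q_a$, each by a single set. By the Tube Lemma again, there is an open set $V\supseteq Q_a$ such that all points of $Y\cap(B_a\times V)$ are covered.

Let $(x,z)\in Y$ be a point that is not covered yet. Then $x\in B_a\sub\roth$, and thus $z\in Z\sm V$. This point lies in the compact set $B_b\times\{z\}\sub Y$, where $b$ is the unique element of $A$ with $z\in Q_b$. By Lemma~\ref{lem:conc}(2), there are fewer than $\covM$ such compact sets. Apply Lemma~\ref{lem:few} to the third subsequence.
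\end{proof}

Let $\pi\colon Y\to\PN$ be the projection on the first coordinate. It is surjective, since the sets $B_a$ cover $\roth$.

\begin{claim}
For each compact set $K\sub Y$, the set $\pi[K]$ is meager.
\end{claim}
\begin{proof}
The projection of the Borel set $K\cap(\roth\times\PN)$ on the second coordinate is an analytic subset of $Z$. By Lemma~\ref{lem:conc}(3), it is contained in $\bigcup_{a\in A_0}Q_a$ for some countable set $A_0\sub A$. As the sets $Q_a$ are pairwise disjoint, we have
\[
\pi[K]\sub\Fin\cup\bigcup_{a\in A_0}B_a,
\]
and the latter set is meager.
\end{proof}

By Lemma~\ref{lem:alice}, Alice has a winning strategy on the set $Y$.
\end{proof}

\section{Mutually unbounded sets and consonance}

The hypothesis of Theorem~\ref{thm:master} holds in many models of set theory.

\begin{prop}\label{prp:exists}
Assume that $\covM=\fd$. Then there is a mutually $\covM$-unbounded set of cardinality $\fd$.
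\end{prop}
\begin{proof}
Let $\set{d_\gamma}{\gamma<\fd}$ be cofinal in $(\roth,\le)$. The sets
\[
M_\gamma:=\Fin\cup\set{x\in\roth}{x\le^*d_\gamma}
\]
are meager. Since $\covM=\fd$, we can choose, by induction on $\alpha<\fd$, points
\[
a_\alpha\in\PN\sm\bigcup_{\beta,\gamma<\alpha}(a_\beta\oplus M_\gamma).
\]
The set $a_\alpha\oplus a_\beta$ is infinite whenever $\alpha\neq\beta$. Fix an ordinal number $\beta<\fd$ and a function $g\in\roth$, and take $\gamma<\fd$ with $g\le d_\gamma$. If $a_\alpha\oplus a_\beta\le^*g$, then $\alpha\le\max\{\beta,\gamma\}$. Thus, the set $\set{a_\alpha}{\alpha<\fd}$ is as required.
\end{proof}

\begin{cor}\label{cor:real}
Assume that $\covM=\fd$. There is a $k$-Rothberger real set on which Alice has a winning strategy in the $k$-Rothberger game.\qed
\end{cor}

The equality $\covM=\fd$ follows from the Continuum Hypothesis, and from Martin's Axiom. It holds in the Cohen, random, Sacks, and Hechler models~\cite{Bla}.

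\begin{rem}
The hypothesis of Theorem~\ref{thm:master} is strictly weaker than this equality. Add $\aleph_2$ Cohen reals to a model of the Continuum Hypothesis. Each function in the extension depends on countably many of them, and thus these reals form a mutually $\aleph_1$-unbounded set. Now add $\aleph_1$ random reals with a measure algebra. Every new function is bounded by an old one. Hence, the set remains mutually $\aleph_1$-unbounded and $\fd=\aleph_2$, whereas $\covM=\aleph_1$.
\end{rem}

A space is \emph{consonant} if the upper Kuratowski topology and the co-compact topology on the family of its closed subsets coincide~\cite{DGL}. All we need about this notion is Jordan's theorem~\cite{Jor}: A subspace of the Cantor space is consonant if and only if Alice has no winning strategy in the $k$-Rothberger game on its complement. By Theorem~\ref{thm:master}, one cannot prove this characterization with the selection principle in place of the game.

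A space $X$ is \emph{Prohorov} if, for each weakly compact set $M$ of Radon probability measures on $X$ and each $\varepsilon>0$, there is a compact set $K\sub X$ with $\mu(X\sm K)\le\varepsilon$ for all $\mu\in M$. Bouziad proved that consonant spaces are Prohorov~\cite{Bou}.

\begin{cor}\label{cor:proh}
Assume that $\covM=\fd$. There is a Prohorov real set that is not consonant.
\end{cor}
\begin{proof}
Let $X$ be the complement, in the Cantor space $\PN\times\PN$, of the set $Y$ from Theorem~\ref{thm:master}. By Jordan's theorem, the set $X$ is not consonant.

Let $M$ be a weakly compact set of Radon probability measures on $X$, and $\varepsilon>0$. A compact set $K\sub Y$ is the intersection of a decreasing sequence of clopen subsets $C_k$ of the Cantor space. The functions $\mu\mapsto\mu(C_k\cap X)$ are continuous on $M$ and decrease to $0$. By Dini's theorem, they converge uniformly. Thus, for each $n$, the clopen sets $C$ with $\mu(C\cap X)\le\varepsilon/2^n$ for all $\mu\in M$ induce a $k$-cover of the set $Y$. Since $Y$ is $k$-Rothberger, there is an open set $U\supseteq Y$ with $\mu(U\cap X)\le\varepsilon$ for all $\mu\in M$. The complement of $U$ is a compact subset of $X$.
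\end{proof}

\section{Alster spaces}

In this section, we eliminate the set theoretic hypothesis, at the cost of metrizability.

A space is \emph{Alster} if each of its $k$-covers by $G_\delta$ sets has a countable subcover. The product of an Alster space and a Lindel\"of space is Lindel\"of~\cite{Als}. The following fact is known~\cite{AD}, and we include its short proof.

\begin{lem}\label{lem:alster}
Every Alster space is $k$-Rothberger.
\end{lem}
\begin{proof}
Let $\cU_1,\cU_2,\dots$ be open $k$-covers. For each compact set $K$ and each $n$, pick a set $U_n(K)\in\cU_n$ containing $K$. There are compact sets $K_1,K_2,\dots$ such that the $G_\delta$ sets $\bigcap_nU_n(K_m)$, for $m\in\N$, cover the space. Then so do the sets $U_m(K_m)$.
\end{proof}

We imitate the proof of Theorem~\ref{thm:master} in a setting where the counterpart of the cardinal number $\fd$ is, provably, $\aleph_1$. Equip ordinal intervals with the order topology, and let
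\[
B:=[0,\omega_1]^{\N}.
\]
This compact zero-dimensional space takes the role of $\PN$. The role of $\Fin$ is taken by the set
\[
Q:=\bigcup_nQ_n,\quad\text{where }Q_n:=\set{x\in B}{x(n)=\omega_1}.
\]
For each ordinal number $\alpha<\omega_1$, let $B_\alpha:=[0,\alpha]^\N$. The sets $Q_n$ and $B_\alpha$ are compact and nowhere dense in $B$. Every countable subset of $B\sm Q$ is contained in some set $B_\alpha$.

Instead of a mutually unbounded set, we use the sequence behind the standard construction of an Aronszajn tree~\cite[proof of Theorem~II.5.9]{Kun}: There are injective functions $e_\alpha\colon\alpha\to\N$, for $\alpha<\omega_1$, such that for all $\beta<\alpha$ the functions $e_\alpha{\restriction}\beta$ and $e_\beta$ differ in only finitely many places. In particular, for each $\beta<\omega_1$, the set $\set{e_\alpha{\restriction}\beta}{\beta\le\alpha<\omega_1}$ is countable.

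\begin{thm}\label{thm:zfc}
There is a zero-dimensional Alster space, and thus a $k$-Rothberger space, on which Alice has a winning strategy in the $k$-Rothberger game.
\end{thm}
\begin{proof}
Let $\N\cup\{\infty\}$ be the one-point compactification of $\N$, and
\[
Z:=(\N\cup\{\infty\})^{\N\times\omega_1}.
\]
For each ordinal number $\alpha<\omega_1$, define a function $\varphi_\alpha\colon B_\alpha\to Z$ by
\[
\varphi_\alpha(x)(n,\xi):=
\begin{cases}
e_\alpha(\xi) & \text{if }\xi<x(n),\\
\infty & \text{otherwise.}
\end{cases}
\]
The sets $\set{x\in B}{\xi<x(n)}$ are clopen. Thus, the function $\varphi_\alpha$ is continuous, and its graph $K_\alpha\sub B_\alpha\times Z$ is compact. Let
\[
Y:=(Q\times Z)\cup\bigcup_{\alpha<\omega_1}K_\alpha,
\]
a subspace of the compact zero-dimensional space $B\times Z$.

\begin{claim}
The space $Y$ is Alster.
\end{claim}
\begin{proof}
Let $\cG$ be a $k$-cover of $Y$ by $G_\delta$ sets. For each $n$, choose a set $G_n\in\cG$ containing the compact set $Q_n\times Z$. Write $G_n=Y\cap\bigcap_kU_{n,k}$, where the sets $U_{n,k}$ are open in $B\times Z$. The function $(x,z)\mapsto x(n)$ maps the complement of $U_{n,k}$ onto a compact, and thus bounded, subset of $[0,\omega_1)$. Let $\beta<\omega_1$ be a common bound for all $n$ and $k$. Then
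\[
Y\sm\bigcup_nG_n\sub Y\cap(B_\beta\times Z)=\bigcup_{\alpha<\omega_1}\bigl(K_\alpha\cap(B_\beta\times Z)\bigr).
\]
For $\alpha\ge\beta$, the compact set $K_\alpha\cap(B_\beta\times Z)$ depends only on the function $e_\alpha{\restriction}\beta$. Hence, the last union has only countably many distinct terms. Each of them is contained in a member of $\cG$.
\end{proof}

Let $\pi\colon Y\to B$ be the projection on the first coordinate. It is surjective.

\begin{claim}
For each compact set $K\sub Y$, there is an ordinal number $\gamma<\omega_1$ such that $\pi[K]\sub Q\cup B_\gamma$.
\end{claim}
\begin{proof}
Assume otherwise. Then there is a natural number $n$ such that the sets
\[
L_\xi:=\set{(x,z)\in K}{x\notin Q\text{ and }\xi<x(n)}
\]
are nonempty for all $\xi<\omega_1$. These sets decrease as $\xi$ grows. Each point of $L_\xi$ lies on one of the graphs $K_\alpha$, and thus the set
\[
F_\xi:=\set{z(n,\xi)}{(x,z)\in L_\xi}
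\]
is contained in $\N$.

The set $F_\xi$ is finite. Indeed, all of its elements are attained on a countable subset of $L_\xi$, and therefore on the set $L_\xi\cap(B_\beta\times Z)$, for some $\beta<\omega_1$. The latter set is closed in $K$. Hence, its continuous image $F_\xi$ is a compact subset of $\N$.

By compactness, there is a point $(x^*,z^*)$ that belongs to the closures of all sets $L_\xi$. Fix ordinal numbers $\xi<\eta<\omega_1$. Since the functions $e_\alpha$ are injective, for each point $(x,z)\in L_\eta$ we have
\[
(z(n,\xi),z(n,\eta))\in\set{(i,j)\in F_\xi\times F_\eta}{i\neq j}.
\]
The set on the right is finite, and thus closed. It follows that $z^*(n,\xi)$ and $z^*(n,\eta)$ are distinct natural numbers. We have obtained an injective function $\xi\mapsto z^*(n,\xi)$ from $\omega_1$ into $\N$; a contradiction.
\end{proof}

The sets $Q\cup B_\gamma$ are meager in $B$. Apply Lemmata~\ref{lem:alice} and~\ref{lem:alster}.
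\end{proof}

\section{Weakly Rothberger spaces}\label{sec:weak}

A space is \emph{weakly Rothberger} if, whenever $\cU_1,\cU_2,\dots$ are open covers, there are sets $U_1\in\cU_1$, $U_2\in\cU_2$, \dots whose union is dense. It is \emph{weakly Menger} if this can be achieved with finitely many sets from each cover. In the \emph{weak Rothberger game}, Alice presents an open cover in each inning, and Bob chooses one of its members. In the \emph{weak Menger game}, he chooses finitely many. In both games, Bob wins if and only if the union of the chosen sets is dense. A winning strategy for Alice in the weak Menger game is, in particular, a winning strategy for her in the weak Rothberger game.

Once more, we deal with the set $\Fin$ in a first round, and with the remaining compact subsets of $\roth$ in a second one. Since the covers are now arbitrary, these compact sets have to be represented by points.

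Call a subset of $\PN$ \emph{small} if it is a singleton or a nonempty compact subset of $\roth$. Fix a family $\cS$ consisting of all clopen subsets of $\PN$ and of some, possibly none, of the compact subsets of $\roth$. Let $\Lambda$ be the disjoint union of the sets $\roth$ and $\cS$, and identify the power set $\Pow(\Lambda)$ with the cube $\{0,1\}^\Lambda$. For a small set $A$ and a point $x\in\roth$, define subsets of $\Lambda$ by
\[
p_A:=\set{S\in\cS}{A\sub S},\qquad \hat x:=\{x\}\cup p_{\{x\}}.
\]
Let
\[
W:=\Pow(\cS)\cup\bigcup_{x\in\roth}\Pow(\hat x).
\]
A set $p\sub\Lambda$ fails to be in $W$ exactly when it contains two distinct points of $\roth$, or a point $x\in\roth$ and a set $S\in\cS$ with $x\notin S$. Thus, the space $W$ is compact and zero-dimensional. The sets
\[
[p;F]:=\set{r\in W}{r\cap F=p\cap F},
\]
for finite sets $F\sub\Lambda$, form a neighborhood base at a point $p\in W$.

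\begin{defn}
Let $X(\cS)$ be the subspace of $W$ consisting of the points $p$ such that the set $p\oplus p_A$ is finite for some small set $A$.
\end{defn}

The space $X(\cS)$ is dense in $W$. Indeed, the set $[p;F]$ contains the point $(p\cap F)\cup(p_A\sm F)$, where $A$ is an arbitrary small set if $p\sub\cS$, and $A=\{x\}$ if $p\sub\hat x$.

\begin{lem}\label{lem:round}
Let $\cA$ be a nonempty countable family of small sets, and $\cU_1,\cU_2,\dots$ be open covers of the space $X(\cS)$. There are sets $U_1\in\cU_1$, $U_2\in\cU_2$, \dots such that the closure $H$ of their union in $W$ has the following properties:
\begin{enumerate}
\item $\Pow(\cS)\sub H$.
\item $\Pow(\hat x)\sub H$ for all points $x\in\roth\cap\bigcup\cA$.
\item If $\{q\}\in\cA$ for all $q\in\Fin$, then there is a $G_\delta$ set $G\sub\PN$ containing $\Fin$ such that $\Pow(\hat x)\sub H$ for all points $x\in\roth\cap G$.
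\end{enumerate}
\end{lem}
\begin{proof}
For a countable set $J\sub\Lambda$, let $X_J$ be the set of all points $r\in W$ such that $r\oplus p_A$ is a finite subset of $J$ for some set
\[
A\in\cA\cup\set{\{x\}}{x\in J\cap\roth}.
\]
This is a countable subset of $X(\cS)$.

Split the sequence of covers into infinitely many infinite subsequences, and let $J_1:=\emptyset$. At step $k$, assign distinct terms of the $k$-th subsequence to the points of $X_{J_k}$ that were not treated earlier. For each of these points $r$, choose from its cover a set containing $r$, and fix a finite set $E_r\sub\Lambda$ such that the chosen set contains $[r;E_r]\cap X(\cS)$. Let $J_{k+1}$ be the union of $J_k$ and these sets $E_r$. From covers that are never used, choose arbitrary members.

Let $J:=\bigcup_kJ_k$. Then $X_J=\bigcup_kX_{J_k}$. Since the space $X(\cS)$ is dense in $W$, we have
\[
E_r\sub J\quad\text{and}\quad[r;E_r]\sub H
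\]
for all points $r\in X_J$.

Fix a point $p\in W$ and a finite set $F\sub\Lambda$. For a small set $A$, consider the set
\[
r:=\bigl(p_A\sm(F\cap J)\bigr)\cup(p\cap F\cap J).
\]
Assume that $r\in X_J$, and that the set
\[
t:=(p\cap F)\cup(r\cap E_r)
\]
belongs to $W$. The sets $p$ and $r$ agree on $F\cap J$, and in particular on $F\cap E_r$. Hence, $t\in[p;F]\cap[r;E_r]$, and the neighborhood $[p;F]$ meets the closed set $H$. Thus, to prove that $p\in H$, it suffices to find, for each finite set $F$, a small set $A$ for which $r\in X_J$ and $t\in W$.

If $p\sub\cS$, take any set $A\in\cA$. Then $r,t\sub\cS$, and (1) follows.

Assume that $p\sub\hat x$, where $x\in\roth$. If $x\in J$, take $A:=\{x\}$. Then $r,t\sub\hat x$, and we are done. We may therefore assume that $x\notin J$. In this case, for each set $A\in\cA$, we have $r\sub\cS$, and thus $r\in X_J$. As $r\sub p_A\cup p$, we have $t\sub\hat x$ provided that
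\begin{equation}\label{eq:star}
x\in S\text{ for all sets }S\in p_A\cap E_r.\tag{$*$}
\end{equation}
This holds if $x\in A$, and (2) follows.

It remains to prove (3). For a point $q\in\Fin$ and finite sets $e\sub f\sub J\cap\cS$, let
\[
N(q,e,f):=\bigcap\bigl(p_{\{q\}}\cap E_{s}\bigr),\quad\text{where }s:=(p_{\{q\}}\sm f)\cup e\in X_J.
\]
Here, the intersection of the empty family is $\PN$. The members of $\cS$ that contain $q$ are clopen, and thus $N(q,e,f)$ is an open neighborhood of the point $q$. Since there are only countably many pairs $(e,f)$, the set
\[
G:=\bigcap_{e,f}\ \bigcup_{q\in\Fin}N(q,e,f)
\]
is a $G_\delta$ set containing $\Fin$. Let $x$, $p$, and $F$ be as in the previous paragraph, with $x\in G\sm J$. Put $f:=F\cap J\cap\cS$ and $e:=p\cap f$, and take a point $q\in\Fin$ with $x\in N(q,e,f)$. For the set $A:=\{q\}$, we have $r=(p_{\{q\}}\sm f)\cup e$, and \eqref{eq:star} holds.
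\end{proof}

\begin{prop}\label{prp:wr}
The space $X(\cS)$ is weakly Rothberger.
\end{prop}
\begin{proof}
Split a given sequence of open covers into two infinite subsequences. Apply Lemma~\ref{lem:round} to the first one, with the family $\set{\{q\}}{q\in\Fin}$, and let $G$ be as in item~(3). The set $\PN\sm G$ is covered by a countable family of compact subsets of $\roth$. Apply the lemma to the second subsequence, with this family. The union of all chosen sets is dense in $W$, and thus in $X(\cS)$.
\end{proof}

For an element $\lambda\in\Lambda$, let $V_\lambda:=\set{p\in W}{\lambda\in p}$, a clopen subset of $W$. For all points $x\in\roth$ and all sets $S\in\cS$, we have
\begin{equation}\label{eq:miss}
\hat x\in V_x\cap X(\cS),\qquad\text{and}\qquad V_x\cap V_S=\emptyset\text{ if }x\notin S.\tag{$**$}
\end{equation}
Enumerate $\Fin=\set{q_n}{n\in\N}$.

\begin{thm}\label{thm:weak}
There is a zero-dimensional weakly Rothberger space on which Alice has a winning strategy in the weak Menger game.
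\end{thm}
\begin{proof}
Let $\cS$ consist of all clopen subsets of $\PN$ and all compact subsets of $\roth$. By Proposition~\ref{prp:wr}, the space $X:=X(\cS)$ is weakly Rothberger.

Let $C_1:=\PN$. In the $n$-th inning, Alice holds a nonempty clopen set $C_n\sub\PN$, and picks a point $y_n\in C_n\cap\roth$. Let $\cS_n$ consist of all compact subsets of $\roth$ and all clopen sets that omit the point $y_n$. Alice plays the family
\[
\set{V_S\cap X}{S\in\cS_n}.
\]
This family covers the space $X$, because each small set $A$ is contained in infinitely many members of $\cS_n$. If $A=\{q\}$ for a point $q\in\Fin$, take the clopen neighborhoods of $q$ that omit $y_n$. If $A\sub\roth$, take the sets $A\cup\{y\}$ for $y\in\roth$.

Bob's answer is given by finitely many members of $\cS_n$. The union of the clopen ones omits a neighborhood of the point $y_n$, and the others are closed and nowhere dense. Thus, Alice can choose a nonempty clopen set $C_{n+1}\sub C_n\sm\{q_n\}$ that is disjoint from all of them.

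Take a point $x\in\bigcap_nC_n$. Then $x\in\roth$. By \eqref{eq:miss}, the nonempty open set $V_x\cap X$ is disjoint from all sets chosen by Bob.
\end{proof}

By the results of Babinkostova, Pansera, and Scheepers~\cite{BPS} quoted in the introduction, a space as in Theorem~\ref{thm:weak} cannot be Lindel\"of. Their characterization of weakly Rothberger spaces assumes Menger's property. This assumption cannot be relaxed to Lindel\"of's.

\begin{thm}\label{thm:lind}
There is a Lindel\"of, \v{C}ech-complete, weakly Rothberger space on which Alice has a winning strategy in the weak Rothberger game.
\end{thm}
\begin{proof}
Let $\cS$ be the countable family of all clopen subsets of $\PN$. Let $D$ be the set of all families $r\sub\cS$ such that, for each nonempty clopen set $C\sub\PN$, there is a set $S\in r$ with $C\not\sub S$. This is a $G_\delta$ subset of the compact metrizable space $\Pow(\cS)$. The function $p\mapsto p\cap\cS$ from $W$ to $\Pow(\cS)$ is continuous and closed, and has compact fibers. Hence, the preimage
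\[
L:=\set{p\in W}{p\cap\cS\in D}
\]
is Lindel\"of. Being a $G_\delta$ subset of $W$, it is \v{C}ech-complete.

Let $A$ be a small set, and $C$ be a nonempty clopen set. Since $A$ is closed and nowhere dense, infinitely many clopen sets contain $A$ and do not contain $C$. It follows that $X(\cS)\sub L$. By Proposition~\ref{prp:wr}, the space $L$ has a dense weakly Rothberger subspace, and is thus weakly Rothberger.

Let $C_1:=\PN$. Holding a nonempty clopen set $C_n$, Alice plays the open cover
\[
\set{V_S\cap L}{S\in\cS,\ C_n\not\sub S}
\]
of the space $L$. When Bob chooses the set corresponding to $S$, she takes a nonempty clopen set $C_{n+1}\sub C_n\sm(S\cup\{q_n\})$. A point $x\in\bigcap_nC_n$ lies in $\roth$, and by \eqref{eq:miss} all sets chosen by Bob miss the nonempty open set $V_x\cap L$.
\end{proof}

\section{Comments and open problems}

\subsection{The compact-open game}
In each inning of the \emph{compact-open game}, the first player presents a compact set, and the second player answers with an open superset. The second player wins if these open sets do not cover the space. On the spaces of Theorems~\ref{thm:master} and~\ref{thm:zfc}, the proof of Lemma~\ref{lem:alice} provides a winning strategy for the second player. On the other hand, no strategy $\sigma(K,n)$ that depends only on the last compact set and on the number of the inning is winning: the families $\set{\sigma(K,n)}{K\text{ is compact}}$ are $k$-covers, and a selection that covers the space describes a play defeating $\sigma$.

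Since open sets are $G_\delta$, the same strategy wins the variation where the second player may answer with $G_\delta$ sets. By Theorem~\ref{thm:zfc}, Alster's property is not characterized by the absence of such a strategy, either.

\subsection{Real sets in ZFC}
Theorems~\ref{thm:zfc}, \ref{thm:weak}, and~\ref{thm:lind} use no special hypotheses, but our metrizable counterexample does. Compact subsets of metrizable spaces are $G_\delta$, and thus metrizable Alster spaces are $\sigma$-compact. Hence, no space with the properties listed in Theorem~\ref{thm:zfc} is metrizable.

\begin{prob}\label{prb:real}
Is there, provably, a $k$-Rothberger real set on which Alice has a winning strategy in the $k$-Rothberger game? Is there one in the Laver model, or in the Miller model?
\end{prob}

By the proof of Corollary~\ref{cor:proh}, such a subset of the Cantor space has a Prohorov complement that is not completely metrizable.

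\subsection{First countable spaces}
The points of the spaces in Section~\ref{sec:weak} are described by continuum many coordinates. We do not know whether the construction can be localized.

\begin{prob}
Is there a first countable weakly Menger space on which Alice has a winning strategy in the weak Menger game?
\end{prob}

\end{document}
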